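# Time-uniform Chernoff bounds with the effective rank in place of the dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** The master theorem of Howard, Ramdas, McAuliffe and Sekhon bounds the probability that the top eigenvalue of a $d\times d$ martingale ever crosses a line by $de^{-u}$, where $u$ is a Chernoff exponent. They asked for a version based on the effective rank $r$. When the matrix variance is dominated by a multiple of a fixed operator, as it is for i.i.d. sums, we prove the bound
$$r\int_u^\infty \frac{dy}{e^y-1-y}=(1+o(1))\,re^{-u},$$
and show that no smaller function of $u$ can replace the integral. The result holds over an infinite horizon, in discrete and continuous time, and in infinite dimension. For distant lines the prefactor falls further, to the multiplicity of the top eigenvalue of the variance. Without a dominating operator, the bound $(1+o(1))re^{-u}$ survives for deterministic variances, but for predictable variances the worst case in the sub-Gaussian setting has order $rue^{-u}$.

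## 1. Introduction

Exponential inequalities for random matrices differ from their scalar versions by a prefactor. For independent sums with a fixed number of terms, this prefactor can be taken proportional to the effective rank of the variance. The time-uniform inequalities used in sequential inference instead carry the ambient dimension. They are therefore wasteful for anisotropic data and empty for operators. This paper removes that discrepancy.

We write $\mathcal H^d$ for the $d\times d$ Hermitian matrices, $\preceq$ for the semidefinite order, $\|\cdot\|$ for the operator norm, and $\gamma_{\max}$ for the top of the spectrum. Throughout, $S_t=\gamma_{\max}(Y_t)$ and
$$\phi(y)=e^y-1-y .$$
The transforms $\psi^\star$ and $D$ in the following known results are defined in Section 2.2.

**Example 1.** Let $(Y_t)$ be an $\mathcal H^d$-valued martingale and $(W_t)$ a predictable, nondecreasing process, both starting at zero, with $\log \mathbb E_{t-1}e^{\lambda\Delta Y_t}\preceq\psi(\lambda)\Delta W_t$.

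(a) Howard et al. (2020, Theorem 1): for $a,b>0$,
$$\mathbb P(\exists t: S_t\ge a+b\|W_t\|)\le d\,e^{-aD(b)}. \tag{1.1}$$

(b) Minsker (2017, Theorem 3.1): suppose the increments are independent with $\|\Delta Y_t\|\le c$, and take $W_n=\mathbb EY_n^2$. Put $m=\|W_n\|$ and $r=\operatorname{tr}W_n/m$. For $x>0$ with $x^2\ge m+cx/3$,
$$\mathbb P(\|Y_n\|>x)\le14\,r\exp\Big\{-\frac{x^2}{2(m+cx/3)}\Big\}.$$

(c) Martinez-Taboada and Ramdas (2026a, Theorems 4.1 and 4.2): suppose the increments are independent, $(W_t)$ is deterministic, and the cumulant bound also holds for $-Y$. With $m=\|W_n\|$ and $r=\operatorname{tr}W_n/m$,
$$\mathbb P\Big(\max_{t\le n}S_t\ge x\Big)\le\frac e{e-1}\,r\,e^{-m\psi^\star(x/m)}. \tag{1.2}$$
For $\|Y_t\|$ the prefactor is $2r$.

(d) The same authors (Theorem 7.1), sharpening Minsker (2017, Theorem 3.2): for martingales,
$$\mathbb P(S_n\ge x,\ \|W_n\|\le m)\le\frac e{e-1}\Big(1+\operatorname{tr}\min\{\psi(\lambda)\mathbb EW_n,I\}\Big)e^{m\psi(\lambda)-\lambda x}. \tag{1.3}$$

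Only (1.1) has an infinite horizon, and it pays the full dimension. The bounds in (b) and (c) need independence. The prefactor in (1.3) can be of order $rm\psi(\lambda)$, which grows with the exponent.

We construct a nonnegative supermartingale whose initial value is governed by the effective rank. It yields a master theorem, Theorem 1, that contains (1.1) as its isotropic case and otherwise replaces $d$ by $(1+o(1))r$. Theorem 1 measures variance against a fixed operator. Theorem 2 shows what can and cannot be proved without one.

### 1.1 Paper organization

Section 2 states the condition and the master theorem, proves the theorem, and gives examples. Section 3 lists sufficient conditions. Section 4 derives Freedman-style bounds, curved boundaries, and the prefactor for distant lines. Section 5 treats sharpness and the case with no reference operator. The remaining proofs are in Section 6.

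### 1.2 Historical context

The matrix Laplace transform method is due to Ahlswede and Winter (2002). Oliveira (2009) and Tropp (2011) developed it for martingales, the latter through the concavity theorem of Lieb (1973). Bacry, Gaïffas and Muzy (2018) treated continuous time. Howard et al. (2020) combined Tropp's supermartingale with the inequality of Ville (1939). In their Section 5.3 they proposed an effective-rank extension as future work.

Dimension-free bounds based on $\phi$ go back to Hsu, Kakade and Zhang (2012) and Minsker (2017); see also Tropp (2015, Chapter 7). We take from these works the idea of subtracting the first two Taylor terms from the trace exponential. For independent sums at a fixed time, Minsker's proof already gives a prefactor $(1+o(1))r$. The closest results to ours are (1.2) and (1.3). Their authors also developed empirical versions for fixed sample sizes (Martinez-Taboada and Ramdas, 2026b). Our new ingredient is the pair of time-dependent weights in Lemma 2, which allows an infinite horizon without a union bound over epochs.

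The Gaussian comparison theorems of Tropp (2026) use finer covariance information than $W_t$. They are complementary to the results here.

## 2. Main results

Time ranges over $\mathbb N\cup\{0\}$ or $[0,\infty)$, and $\mathcal F_0$ is trivial. In continuous time the filtration satisfies the usual hypotheses and the given processes are càdlàg. A *clock* is a nondecreasing real process $(V_t)$ with $V_0=0$ that is predictable in discrete time, or adapted and continuous in continuous time.

The function $\psi:[0,\lambda_{\max})\to[0,\infty)$ is always *CGF-like* in the sense of Howard et al. That is, it is strictly convex, $C^2$ and unbounded, with $\psi(0)=\psi'(0)=0$. Put $\bar b=\sup\psi'$.

### 2.1 The $\Sigma$-sub-$\psi$ condition

Howard et al. call a real process $(S_t)$ *$l_0$-sub-$\psi$* if each $\exp\{\lambda S_t-\psi(\lambda)V_t\}$ lies below a supermartingale starting from at most $l_0$. Under that condition alone their bound cannot be improved (Proposition 1). We therefore retain more of the matrix structure.

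**Definition 1.** Let $0\preceq\Sigma\preceq I$ be a fixed matrix. An $\mathcal H^d$-valued local martingale $(Y_t)$ with $Y_0=0$ is *$\Sigma$-sub-$\psi$ with clock $(V_t)$* if there is an adapted $\mathcal H^d$-valued process $(W_t)$ with $W_0=0$ such that

1. $W_t\preceq V_t\Sigma$ for all $t$, and
2. $\operatorname{tr}\exp\{\lambda Y_t-\psi(\lambda)W_t+h\Sigma\}$ is a supermartingale for each $\lambda\in(0,\lambda_{\max})$ and $h\ge0$.

On a separable Hilbert space, let $\Sigma$ be trace class and each $Y_t$ bounded and self-adjoint. We then require finite-rank projections $P_n\uparrow I$ such that each $(P_nY_tP_n)$, acting on the range of $P_n$, is $P_n\Sigma P_n$-sub-$\psi$ with clock $(V_t)$.

For $\Sigma=I$, condition 2 is the trace-exponential condition behind (1.1). The standard proofs of that condition give it for every $\Sigma$ (Section 3). The added information is thus condition 1.

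### 2.2 The master theorem

We use the transforms of Howard et al.:
$$\psi^\star(z)=\sup_\lambda[\lambda z-\psi(\lambda)],\qquad D(b)=\sup\{\lambda:\psi(\lambda)\le\lambda b\},\qquad \mathfrak s(z)=\frac{\psi(\lambda_z)}{\lambda_z},$$
where $\psi'(\lambda_z)=z\in(0,\bar b)$. By their Lemma 2, $\psi(\lambda)/\lambda$ increases continuously and strictly from $0$ to $\bar b$, and is smaller than $\psi'(\lambda)$.

Set $r=\operatorname{tr}\Sigma$ and $\kappa=\|I-\Sigma\|\in[0,1]$. When $\|\Sigma\|=1$, $r$ is the effective rank of $\Sigma$. For $u>0$ define
$$J(u)=\int_u^\infty\frac{dy}{\phi(y)},\qquad G_\Sigma(u)=r\min\Big\{J(u),\ \frac1{e^u-\kappa(1+u)}\Big\},$$
and let $G_\Sigma(\infty)=0$.

**Theorem 1.** Let $(Y_t)$ be $\Sigma$-sub-$\psi$ with clock $(V_t)$, in finite or infinite dimension.

(a) For all $a,b>0$,
$$\mathbb P(\exists t:S_t\ge a+bV_t)\le G_\Sigma\big(aD(b)\big).$$

(b) For all $m>0$ and $x\in(0,m\bar b)$,
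$$\mathbb P\big(\exists t:S_t\ge x+\mathfrak s(x/m)(V_t-m)\big)\le G_\Sigma\big(m\psi^\star(x/m)\big).$$

(c) For all $m\ge0$, $x,b>0$, and $\lambda\in(0,\lambda_{\max})$ with $\psi(\lambda)\le\lambda b$,
$$\mathbb P\big(\exists t:S_t\ge x+b(V_t-m)_+\big)\le\frac{\operatorname{tr}(e^{m\psi(\lambda)\Sigma}-I)}{\phi(\lambda x)}+\frac{r\psi(\lambda)}{\lambda b}J(\lambda x).$$

Parts (c) and (d) of the theorem of Howard et al. follow from its part (a) by inclusions of events and a limit. They too therefore hold with $G_\Sigma(u)$ in place of $l_0e^{-u}$. The table summarizes the comparisons.

| Existing result | Result here | Gain |
|---|---|---|
| Line-crossing bound (1.1) | Theorem 1(a) | $de^{-u}$ becomes $G_\Sigma(u)$; covers operators and continuous-time matrices |
| Independent bound (1.2) | Theorem 1(b) | Infinite horizon; martingales; smaller bound for $u\ge2.15$ |
| Martingale bound (1.3) | Corollary 1 | No growing factor when $W_n\preceq m\Sigma$ |
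| Two-sided form of (1.2) | Corollary 2(b) | Same prefactor $2r$ over an infinite horizon, for martingales |

### 2.3 Proof of Theorem 1

**Lemma 1** (Ville, 1939)**.** A nonnegative supermartingale $(L_t)$ satisfies $\mathbb P(\exists t:L_t\ge z)\le L_0/z$ for every $z>0$.

We first work in finite dimension. Fix $\lambda\in(0,\lambda_{\max})$ and $\beta\ge0$, and write
$$X_t=\lambda Y_t,\qquad A_t=\psi(\lambda)W_t,\qquad v_t=\max\{\beta,\psi(\lambda)V_t\}.$$

**Lemma 2.** Let $w:[\beta,\infty)\to(0,\infty)$ be $C^1$ with $w'\le-w$, and put $\Omega(v)=\int_v^\infty w$. Define
$$F_t(v)=w(v)\operatorname{tr}\big(e^{X_t-A_t+v\Sigma}-I-X_t\big)+\Omega(v)\operatorname{tr}\big(\Sigma(I+X_t)\big).$$
Then $L_t=F_t(v_t)$ is a nonnegative supermartingale with
$$L_0=w(\beta)\operatorname{tr}(e^{\beta\Sigma}-I)+r\,\Omega(\beta). \tag{2.1}$$
Whenever $S_t\ge0$,
$$L_t\ge w(v_t)\phi(\lambda S_t)+(1-\kappa)\Omega(v_t)(1+\lambda S_t). \tag{2.2}$$

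*Proof.* Since $w(v+s)\le e^{-s}w(v)$, we have $\Omega\le w$. For $v\ge v_t$, set
$$\Lambda=v\Sigma-A_t\succeq0,\qquad Z=X_t+\Lambda .$$
Then
$$M:=e^Z-I-X_t=\phi(Z)+\Lambda\succeq0 .$$

*Step 1: monotonicity.* We have $\partial_v\operatorname{tr}e^Z=\operatorname{tr}(\Sigma e^Z)$ and $\Omega'=-w$. Hence, for $v\ge v_t$,
$$F_t'(v)=w'\operatorname{tr}M+w\operatorname{tr}(\Sigma M)\le(w'+w)\operatorname{tr}M\le0. \tag{2.3}$$

*Step 2: lower bound.* Because $\Omega\operatorname{tr}(\Sigma\Lambda)\le w\operatorname{tr}\Lambda$,
$$F_t(v)\ge w\operatorname{tr}\phi(Z)+\Omega\operatorname{tr}\big(\Sigma(I+Z)\big)=\sum_j\big[w\phi(z_j)+\Omega s_j(1+z_j)\big].$$
Here $z_1\ge z_2\ge\cdots$ are the eigenvalues of $Z$, the $p_j$ are corresponding orthonormal eigenvectors, and $s_j=\langle p_j,\Sigma p_j\rangle\in[1-\kappa,1]$.

The $j$th summand equals $(w-\Omega s_j)\phi(z_j)+\Omega s_je^{z_j}$, which is nonnegative. Thus $F_t(v)\ge0$ for $v\ge v_t$. Keeping only $j=1$ and using $z_1\ge\lambda S_t$ gives (2.2).

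*Step 3: the supermartingale property.* For fixed $v$, Definition 1 makes $(F_t(v))_t$ a local supermartingale. Fix $\varepsilon>0$ and put
$$\beta_k=\beta+k\varepsilon,\qquad \tau_{-1}=0,\qquad\tau_k=\sup\{t:v_t\le\beta_k\}\quad(k\ge0).$$
Since $V$ is a clock, the $\tau_k$ are stopping times increasing to infinity, and $v_t\le\beta_k$ exactly when $t\le\tau_k$. Therefore
$$N_t=F_0(\beta)+\sum_{k\ge0}\big[F_{t\wedge\tau_k}(\beta_k)-F_{t\wedge\tau_{k-1}}(\beta_k)\big]$$
is a local supermartingale.

Let $v_t^\varepsilon$ be the least $\beta_k\ge v_t$. Rearranging the sum gives
$$N_t=F_t(v^\varepsilon_t)+C_t,\qquad C_t=\sum_{k\ge0:\ \tau_k<t}\big[F_{\tau_k}(\beta_k)-F_{\tau_k}(\beta_{k+1})\big].$$
The process $C$ is adapted, and by (2.3) it is nonnegative and nondecreasing. By Step 2, $N\ge C\ge0$. So $N$ is a true supermartingale, $C_t$ is integrable, and $F_t(v_t^\varepsilon)=N_t-C_t$ is a supermartingale.

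Along $\varepsilon=2^{-n}$, (2.3) gives $F_t(v_t^\varepsilon)\uparrow L_t$. Monotone convergence completes the proof. ∎

We now prove the three parts of Theorem 1.

* **Part (c).** Take $\beta=m\psi(\lambda)$, $\rho=\lambda b/\psi(\lambda)\ge1$, and
$$w(v)=1/\phi\big(\lambda x+\rho(v-\beta)\big).$$
Since $\phi'\ge\phi$ on $(0,\infty)$, we have $w'\le-w$. Also $\Omega(\beta)=J(\lambda x)/\rho$. At a crossing, $\lambda S_t\ge\lambda x+\rho(v_t-\beta)$, so $L_t\ge1$ by (2.2). Apply Lemma 1 and (2.1).

* **Part (a).** Let $0<\lambda<D(b)$. Part (c) with $m=0$ and $x=a$ gives the bound $rJ(\lambda a)$. Next take $\beta=0$ and $w=\Omega=e^{-v}$, so that $L_0=r$. At a crossing, $\lambda S_t\ge\lambda a+v_t$. The function $e^z-\kappa(1+z)$ increases on $z\ge0$, so (2.2) yields
$$L_t\ge e^{\lambda a}-\kappa(1+\lambda a+v_t)e^{-v_t}\ge e^{\lambda a}-\kappa(1+\lambda a).$$
By Lemma 1, the probability is at most $G_\Sigma(\lambda a)$. Let $\lambda\uparrow D(b)$.

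* **Part (b).** Apply (a) with $b=\mathfrak s(x/m)$ and $a=x-mb>0$. Then $D(b)=\lambda_{x/m}$ and $aD(b)=m\psi^\star(x/m)$.

In infinite dimension $\kappa=1$. Since $J\le1/\phi$ (an instance of $\Omega\le w$), this gives $G_\Sigma=rJ$. Apply the finite-dimensional bounds to $P_nY_tP_n$ with the boundary lowered by a small $\delta>0$. By the min–max principle, compression does not increase $\operatorname{tr}\Sigma$ or $\operatorname{tr}(e^{\beta\Sigma}-I)$. The top eigenvalues of the compressions increase to $S_t$, so their crossing events increase to an event containing the original one. Let $n\to\infty$ and then $\delta\downarrow0$. ∎

### 2.4 Interpreting the theorem

* For $\Sigma=I$ we have $G_I(u)=de^{-u}$, which recovers (1.1). With $\beta=0$ and $w=e^{-v}$, the process $L_t$ is then Tropp's supermartingale $\operatorname{tr}e^{X_t-A_t}$.
* We have $e^{-u}<J(u)\le1/\phi(u)$. The ratio $J(u)/e^{-u}$ is about $1.13$ at $u=3$ and $1.02$ at $u=5$.
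* Since $r\le d-\kappa$, every $\Sigma$ satisfies $G_\Sigma(u)\le de^{-u}$ once $d(1+u)e^{-u}\le1$. Even a nearly isotropic $\Sigma$ loses nothing in the tail.
* If $W_t=V_t\Sigma$ with $\|\Sigma\|=1$, as for i.i.d. sums, then $V_t=\|W_t\|$. The event in part (a) is then exactly the event in (1.1). In general the clock may exceed $\|W_t\|$; Section 5.2 addresses this.

### 2.5 Two simple examples

Both examples use Lemma 3 below.

**Example 2 (Matrix Brownian motion).** Let $Y_t=\sum_{i\le n}B^i_tH_i$, where the $B^i$ are independent Brownian motions and $H_i\in\mathcal H^d$. With $Q=\sum_iH_i^2$,
$$\mathbb P(\exists t:S_t\ge a+b\|Q\|t)\le\frac{\operatorname{tr}Q}{\|Q\|}\,J(2ab).$$
If $Q$ has eigenvalues $j^{-2}$, the prefactor is below $\pi^2/6$ in every dimension.

**Example 3 (Covariance operators).** Let $\xi_i$ be i.i.d. in a separable Hilbert space with $\|\xi_i\|^2\le c$. Put $C=\mathbb E\,\xi_1\otimes\xi_1$ and $\widehat C_t=t^{-1}\sum_{i\le t}\xi_i\otimes\xi_i$. The increments of $Y_t=t(\widehat C_t-C)$ have norm at most $c$ and second moment at most $cC$. We may take
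$$\Sigma=\frac C{\|C\|},\qquad V_t=c\|C\|t,\qquad\psi(\lambda)=\frac{\lambda^2}{2(1-c\lambda/3)}\ge\frac{\phi(c\lambda)}{c^2}.$$
Corollary 2(b) gives
$$\mathbb P\Big(\exists t\ge1:\|\widehat C_t-C\|\ge\frac at+bc\|C\|\Big)\le\frac{2\operatorname{tr}C}{\|C\|}\exp\Big\{-\frac{2ab}{1+2cb/3}\Big\}.$$

## 3. Sufficient conditions for $\Sigma$-sub-$\psi$ processes

Condition 2 of Definition 1 follows from the property that
$$\operatorname{tr}\exp\{H+\lambda Y_t-\psi(\lambda)W_t\}\ \text{ is a supermartingale for all }H\in\mathcal H^d,\ \lambda\in(0,\lambda_{\max}). \tag{3.1}$$
The arguments of Tropp (2011), Bacry et al. (2018) and Howard et al. (2020) tolerate the offset $H$. We record this as a lemma.

**Lemma 3.** Property (3.1) holds in each of the following cases, where all processes start at zero.

(a) (Cumulant bound) $Y$ is a discrete-time martingale, $W=U+R$ with $U$ adapted and $R$ predictable, and
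$$\log\mathbb E_{t-1}\exp\{\lambda\Delta Y_t-\psi(\lambda)\Delta U_t\}\preceq\psi(\lambda)\Delta R_t .$$

(b) (Bennett) $Y$ is a discrete-time martingale with $\Delta Y_t\preceq cI$, the process $W$ is predictable with $\mathbb E_{t-1}(\Delta Y_t)^2\preceq\Delta W_t$, and $\psi(\lambda)\ge\phi(c\lambda)/c^2$.

(c) (Continuous paths) $Y$ is a continuous local martingale, $W=\langle Y\rangle$ is the compensator of $Y^2$, and $\psi(\lambda)=\lambda^2/2$.

For operator-valued martingales, the hypotheses of (b) pass to every finite-rank compression.

Case (a) includes the discrete-time matrix conditions catalogued by Howard et al. (2020, Sections 3.2 and 6.4). In each case, any clock with $W_t\preceq V_t\Sigma$ may be used in Theorem 1.

## 4. Applications of Theorem 1

In this section $(Y_t)$ is $\Sigma$-sub-$\psi$ with clock $(V_t)$, and $r>0$.

### 4.1 Freedman-style bounds

**Corollary 1.** For $x,m>0$ and $\lambda\in(0,\lambda_{\max})$,
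$$\mathbb P(\exists t:S_t\ge x,\ V_t\le m)\le\frac{\operatorname{tr}(e^{m\psi(\lambda)\Sigma}-I)}{\phi(\lambda x)}\le r\,\frac{e^{m\psi(\lambda)}-1}{\phi(\lambda x)}.$$
If $r\ge1$, the probability is also at most $\frac e{e-1}re^{-m\psi^\star(x/m)}$.

For independent sums these estimates appear in the proofs of Minsker (2017) and Martinez-Taboada and Ramdas (2026a). The corollary shows that independence can be replaced by domination of the variance, with no change in the constants.

### 4.2 Curved boundaries

**Corollary 2.** Let the dimension be finite.

(a) $(S_t)$ is $\ell$-sub-$\psi$ with variance process $(V_t)$, where $\ell>1$ solves $\ell-1-\log\ell=r$. As $r\to\infty$, $\ell=r+\log r+1+o(1)$.

(b) If $(-Y_t)$ is also $\Sigma$-sub-$\psi$ with the same clock and $r\ge1$, then $(\|Y_t\|)$ is $2r$-sub-$\psi$.

Every boundary valid for $l_0$-sub-$\psi$ processes therefore applies with $\ell$ in place of $d$, or $2r$ in place of $2d$. This includes the mixture and iterated-logarithm boundaries of Howard et al. (2021). Bounds on strict crossings pass to infinite dimension by compression, as in Section 2.3.

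### 4.3 Distant lines

**Corollary 3.** Let $k=\dim\ker(I-\Sigma)$ and fix $b\in(0,\bar b)$. As $a\to\infty$,
$$\mathbb P(\exists t:S_t\ge a+bV_t)\le(k+o(1))\,e^{-aD(b)},$$
where the $o(1)$ term depends only on $\psi,b,\Sigma$. For $\psi(\lambda)=\lambda^2/2$ in continuous time, the constant $k$ is optimal for every $\Sigma$.

In particular, an i.i.d. matrix sum whose variance has a simple top eigenvalue asymptotically obeys the scalar bound, with prefactor one.

## 5. Discussion and extensions

### 5.1 When is Theorem 1 sharp?

We first confirm that the $l_0$-sub-$\psi$ condition leaves no room for improvement.

**Proposition 1.** Let $l_0\ge1$, $a>0$ and $b\in(0,\bar b)$. The supremum of $\mathbb P(\exists t:S_t\ge a+bV_t)$ over discrete-time $l_0$-sub-$\psi$ pairs equals $\min\{1,l_0e^{-aD(b)}\}$.

Next, let $p(r,u)$ be the supremum of the probability in Theorem 1(a) over all dimensions, all $\psi$, all $\Sigma$ with trace $r$, all continuous-time $\Sigma$-sub-$\psi$ processes, and all $a,b$ with $aD(b)=u$.

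**Proposition 2.** For all $r,u>0$,
$$1-e^{-rJ(u)}\le p(r,u)\le rJ(u).$$
Consequently $\sup_{r>0}p(r,u)/r=J(u)$ for every $u$. Moreover, for each fixed $r$, we have $p(r,u)>re^{-u}$ for all large $u$.

Thus $J$ is the best possible function in a bound proportional to $r$. Simply substituting $r$ for $d$ in (1.1) would give a false statement under Definition 1.

### 5.2 Dispensing with the reference operator

Now keep the clock $V_t=\|W_t\|$ of (1.1), and assume only that $W_t$ has effective rank at most $r$ at all times. The answer depends on whether the variance can react to the path.

**Theorem 2.** Let $(Y_t)$ be an $\mathcal H^d$-valued local martingale satisfying (3.1), with $Y_0=W_0=0$. Suppose $W$ is nondecreasing, and is predictable in discrete time or adapted and continuous in continuous time. Put $V_t=\|W_t\|$ and assume $\operatorname{tr}W_t\le rV_t$ for all $t$. Fix $b\in(0,\bar b)$ and write
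$$\lambda=D(b),\qquad u=a\lambda,\qquad p=\mathbb P(\exists t:S_t\ge a+bV_t).$$
The following hold as $a\to\infty$. In (a) and (b) the $o(1)$ terms depend only on $\psi$ and $b$.

(a) If $(W_t)$ is deterministic, then $p\le(1+o(1))\,re^{-u}$.

(b) In general,
$$p\le(1+o(1))\,\frac b{\psi'(\lambda)-b}\;r\,u\,e^{-u}.$$

(c) Let $\psi(\theta)=\theta^2/2$, so that the fraction in (b) equals one. For each $r>2$ there are continuous diagonal martingales satisfying the hypotheses, with dimension depending on $a$, for which
$$p\ge(r-2-o(1))\,u\,e^{-u}.$$

Part (a) covers independent increments with arbitrary, noncommuting variances. Part (c) shows that no bound of the form $C(r)e^{-u}$ holds for predictable variances. The reason is that a martingale can abandon a direction that starts badly and try a fresh one at little cost in trace. Condition 1 of Definition 1 rules this out.

### 5.3 Future work

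**Self-normalization.** Our clocks are predictable or continuous. We have not improved the bounds of Howard et al. that use a merely adapted variance process as the clock, nor their Banach-space bounds.

**Specific $\psi$.** The lower bound in Proposition 2 varies $\psi$. For a fixed function such as $\lambda^2/2$, the exact worst case at finite $u$ remains to be found.

## 6. Proofs

### 6.1 Proof of Lemma 3

**Part (a).** Lieb's theorem states that $A\mapsto\operatorname{tr}\exp(H+\log A)$ is concave on positive definite matrices. Write $Z_t=H+\lambda Y_t-\psi(\lambda)W_t$. Jensen's inequality and monotonicity of the trace exponential give
$$\mathbb E_{t-1}\operatorname{tr}e^{Z_t}\le\operatorname{tr}\exp\big\{Z_{t-1}-\psi(\lambda)\Delta R_t+\log\mathbb E_{t-1}e^{\lambda\Delta Y_t-\psi(\lambda)\Delta U_t}\big\}\le\operatorname{tr}e^{Z_{t-1}}.$$

**Part (b).** For $y\le c$ we have $e^{\lambda y}\le1+\lambda y+\psi(\lambda)y^2$. Hence
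$$\mathbb E_{t-1}e^{\lambda\Delta Y_t}\preceq I+\psi(\lambda)\Delta W_t\preceq e^{\psi(\lambda)\Delta W_t}.$$
Operator monotonicity of the logarithm gives case (a) with $U=0$. For a compression by $P$, use $(P\Delta Y_tP)^2\preceq P(\Delta Y_t)^2P$.

**Part (c).** In an eigenbasis of $Z$, the second derivative of $\operatorname{tr}e^Z$ in a Hermitian direction $K$ is
$$\sum_{i,j}|K_{ij}|^2\int_0^1e^{sz_i+(1-s)z_j}\,ds\le\sum_{i,j}|K_{ij}|^2\,\frac{e^{z_i}+e^{z_j}}2=\operatorname{tr}(e^ZK^2).$$
So the second-order term in Itô's formula is at most $\frac{\lambda^2}2\operatorname{tr}(e^{Z_t}d\langle Y\rangle_t)$, which the drift of $Z_t$ cancels. Thus $\operatorname{tr}e^{Z_t}$ is a nonnegative local supermartingale, and hence a supermartingale. ∎

### 6.2 Proofs of Corollaries 1 and 2

For Corollary 1, let $b\to\infty$ in Theorem 1(c). Then use $e^{\beta\sigma}-1\le\sigma(e^\beta-1)$ for $\sigma\in[0,1]$.

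The last claim follows as in Martinez-Taboada and Ramdas (2026a). Use $\min\{1,A/B\}\le(A+1)/(B+1)$ for $A,B>0$, together with $r(e^\beta-1)+1\le re^\beta$ and $\phi(y)+1\ge(1-1/e)e^y$. Then optimize over $\lambda$.

For Corollary 2, take $\beta=0$ and $w=e^{-v}$ in Lemma 2, so that $L_0=r$.

**Part (a).** Put $z=(\lambda S_t)_+$. The tangent-line inequality $1+z\le e^z/\ell+\log\ell$ gives
$$L_t\ge e^{-v_t}\phi(z)\ge(1-1/\ell)\,e^{\lambda S_t-v_t}-\log\ell .$$
Thus $e^{\lambda S_t-v_t}$ lies below the supermartingale $(L_t+\log\ell)/(1-1/\ell)$. Its initial value is $(r+\log\ell)/(1-1/\ell)=\ell$.

**Part (b).** Let $L^\pm$ be the supermartingales for $\pm Y$. Their linear terms cancel in the sum. By monotonicity of the trace exponential,
$$L_t^++L_t^-\ge2e^{-v_t}\big[\operatorname{tr}(\cosh X_t-I)+r\big]\ge2e^{-v_t}\cosh\|X_t\|\ge e^{\lambda\|Y_t\|-v_t}.$$
The initial value is $2r$. The use of $\cosh$ here follows the same paper. ∎

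### 6.3 Proof of Corollary 3

Let $\lambda=D(b)$ and $u=a\lambda$. Fix $z\in(\psi'(\lambda),\bar b)$, and set
$$m=\frac a{z-b},\qquad x=a+bm=zm,\qquad\beta=m\psi(\lambda).$$

Since $\mathfrak s(z)>b$, the line in Theorem 1(b) lies below $a+bv$ for $v\le m$. So a crossing with $V_t\le m$ has probability at most $rJ(m\psi^\star(z))$. Strict convexity gives $\psi^\star(z)>\lambda z-\psi(\lambda)=\lambda(z-b)$. Hence $m\psi^\star(z)$ is a fixed multiple of $u$ greater than one, and this probability is $o(e^{-u})$.

Since $\lambda x=u+\beta$, Theorem 1(c) bounds the probability of a crossing with $V_t\ge m$ by
$$\frac{\operatorname{tr}(e^{\beta\Sigma}-I)}{\phi(u+\beta)}+rJ(u+\beta).$$
For an eigenvalue $\sigma$ of $\Sigma$, the quantity $e^{-\beta}(e^{\beta\sigma}-1)$ is at most $\sigma$ and tends to $\mathbf 1\{\sigma=1\}$. By dominated convergence, the display equals $(k+o(1))e^{-u}$.

For optimality, place $k$ independent Brownian motions on the diagonal of $\ker(I-\Sigma)$ and take $V_t=t$. Each crosses $a+bt$ with probability $e^{-2ab}$, so the crossing probability is $1-(1-e^{-2ab})^k$. ∎

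### 6.4 Proof of Proposition 1

The upper bound is Theorem 1(a) of Howard et al. For the lower bound, put
$$\lambda=D(b),\qquad u=a\lambda,\qquad m=\frac a{\psi'(\lambda)-b},\qquad x=a+bm .$$
Then $\sup_\theta[\theta x-m\psi(\theta)]=u$. Fix $q<\min\{1,l_0e^{-u}\}$, and choose $c>0$ with $qe^u+e^{-c}\le l_0$.

Let $V_1=m$. Let $S_1=x$ with probability $q$, and $S_1=-K$ otherwise. Keep both processes constant afterwards. The crossing probability is $q$, and it remains to check that $f(\theta)=\mathbb Ee^{\theta S_1-m\psi(\theta)}\le l_0$ for all $\theta$.

For $\theta\ge c/K$, we have $f(\theta)\le qe^u+e^{-c}\le l_0$. On $[0,c/K]$, $f$ lies below the convex function $qe^{\theta x}+(1-q)e^{-\theta K}$. That function equals one at zero, and is less than one at $c/K$ when $K$ is large. ∎

### 6.5 Proof of Proposition 2

The upper bound is Theorem 1(a). For the lower bound we use processes that jump directly to the boundary. Similar processes show tightness of the extension of Ville's inequality by Koolen, Pérez-Ortiz and Lardy (2025).

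Fix $\eta\in(0,1)$ and $T>0$, and put $c_t=u+\eta+t$. Choose $\delta>0$ so that
$$(1-\eta)\,\phi((1+\delta)c_t)\le(1-\eta/2)\,\phi(c_t)\qquad\text{for all }t\in[0,T].$$
Define
$$\psi(\theta)=\theta^2\Big[1-\frac\eta2+\frac{\eta\delta}{2(1+\delta-\theta)}\Big],\qquad0\le\theta<1+\delta .$$
This function is CGF-like, and $\psi(1)=1$, so $D(1)=1$.

Take $d\ge r$, $\sigma=r/d$, $\Sigma=\sigma I$, $V_t=t$ and $W_t=t\Sigma$. Let $Y$ be diagonal with independent entries. Each entry is a compensated jump process which, at time $t\le T$, jumps by $c_t$ with intensity $\sigma(1-\eta)/\phi(c_t)$. It is constant after time $T$.

Since $\phi(y)/y^2$ is increasing, the cumulant rate of an entry satisfies
$$\sigma(1-\eta)\frac{\phi(\theta c_t)}{\phi(c_t)}\le\sigma(1-\eta/2)\theta^2\le\sigma\psi(\theta).$$
So Definition 1 holds.

The total compensator of an entry is at most $\sigma\int_u^\infty y\,dy/\phi(y)$, which is below $\eta$ for large $d$. Any jump then takes $S_t$ to at least $u+t$. With $a=u$ and $b=1$, this shows
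$$p(r,u)\ge1-\exp\Big\{-r(1-\eta)\int_{u+\eta}^{u+\eta+T}\frac{dy}{\phi(y)}\Big\}.$$
Let $T\to\infty$ and $\eta\downarrow0$ to obtain the lower bound. Letting $r\downarrow0$ then gives $\sup_rp(r,u)/r=J(u)$.

Finally, $1/\phi(y)\ge e^{-y}+(1+y)e^{-2y}$ gives $J(u)\ge e^{-u}+(2u+3)e^{-2u}/4$. Since $J(u)\sim e^{-u}$, we have
$$1-e^{-rJ(u)}\ge rJ(u)-\tfrac12r^2J(u)^2>re^{-u}$$
for all large $u$. ∎

### 6.6 Proof of Theorem 2

The following lemma is a stopped form of the argument of Hsu et al. (2012) and Minsker (2017).

**Lemma 4.** Under the hypotheses of Theorem 2, for $\theta\in(0,\lambda_{\max})$ and $z,M>0$,
$$\mathbb P\big(\exists t:\theta S_t-\psi(\theta)V_t\ge z,\ V_t\le M\big)\le\frac{rM\psi(\theta)}{\phi(z)}.$$

*Proof.* Put $Z_t=\theta Y_t-\psi(\theta)W_t$. The process
$$\operatorname{tr}(e^{Z_t}-I-\theta Y_t)+rM\psi(\theta)=\operatorname{tr}\phi(Z_t)+\psi(\theta)(rM-\operatorname{tr}W_t)$$
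is a local supermartingale. Stopped at $\sup\{t:V_t\le M\}$, it is nonnegative, and hence a supermartingale. On the stated event it reaches $\phi(z)$, because $\gamma_{\max}(Z_t)\ge\theta S_t-\psi(\theta)V_t$. Apply Lemma 1. ∎

**Localization.** Put
$$m=\frac a{\psi'(\lambda)-b},\qquad m_\pm=(1\pm a^{-1/4})m,\qquad\eta=a^{-1/2},$$
and take $a$ large. A crossing at a time when $V_t=v$ implies
$$\theta S_t-\psi(\theta)V_t\ge E(\theta,v):=\theta a+v\big(\theta b-\psi(\theta)\big).$$
Since $\psi(\lambda)=\lambda b$, Taylor expansion at $\lambda$ gives
$$E(\lambda\pm\eta,m_\mp)=u+a^{1/4}+O(1).$$

The function $E(\lambda+\eta,\cdot)$ is decreasing. Lemma 4 with $M=m_-$ therefore bounds the probability of a crossing with $V_t\le m_-$ by $r\,O(a)\,e^{-u-a^{1/4}}$.

The function $E(\lambda-\eta,\cdot)$ has positive slope of order $a^{-1/2}$, which exceeds $1/m_+$. On $[jm_+,(j+1)m_+]$ it is thus at least $u+a^{1/4}+j-O(1)$. Apply Lemma 4 with $M=(j+1)m_+$ and sum over $j\ge1$. Crossings with $V_t\ge m_+$ then also have probability at most $r\,O(a)\,e^{-u-a^{1/4}}$.

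Hence crossings with $V_t\notin[m_-,m_+]$ have total probability $r\cdot o(e^{-u})$.

**Part (b).** Apply Lemma 4 with $\theta=\lambda$, $z=u$ and $M=m_+$, and note that $m\psi(\lambda)=ub/(\psi'(\lambda)-b)$.

**Part (a).** Write
$$X_t=\lambda Y_t,\qquad A_t=\psi(\lambda)W_t,\qquad v_t=\psi(\lambda)V_t,\qquad v_\pm=\psi(\lambda)m_\pm .$$
The time $\tau=\sup\{t:V_t\le m_+\}$ is deterministic. Let $\Gamma=A_\tau$, understood as a monotone limit if $\tau=\infty$. Then $0\preceq\Gamma\preceq v_+I$ and $\operatorname{tr}\Gamma\le rv_+$. Set
$$\varepsilon=a^{-7/8},\qquad K=\varepsilon(\Gamma-v_+I),\qquad H=K-\Gamma\preceq0,\qquad Z_t=X_t-A_t+K .$$
By (3.1), the process
$$N_t=\operatorname{tr}\big(e^{Z_t}-e^H(I+X_t)\big)$$
is a local supermartingale.

For $t\le\tau$ we have $X_t\preceq Z_t-H$. Let $(z_i,p_i)$ and $(h_j,q_j)$ be orthonormal eigensystems of $Z_t$ and $H$, with $z_1$ the largest eigenvalue of $Z_t$. Then
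$$N_t\ge\sum_{i,j}|\langle p_i,q_j\rangle|^2\big[e^{z_i}-e^{h_j}(1+z_i-h_j)\big].$$
Each bracket is nonnegative by convexity, so $N$ stopped at $\tau$ is a nonnegative supermartingale. The function $h\mapsto e^h(1+z-h)$ increases for $h\le z$, and every $h_j\le0$. Hence $N_t\ge\phi(z_1)$ whenever $z_1\ge0$.

Suppose $V_t\in[m_-,m_+]$. Since $A_t\preceq\Gamma$ and $A_t\preceq v_tI$,
$$A_t\preceq\varepsilon\Gamma+(1-\varepsilon)v_tI=K+\big(v_t+\varepsilon(v_+-v_t)\big)I .$$
At a crossing, $\gamma_{\max}(X_t)\ge u+v_t$, and therefore
$$z_1\ge u-\varepsilon(v_+-v_-)=u-o(1).$$

It remains to bound $N_0$. In terms of the eigenvalues $\alpha_i$ of $\Gamma$,
$$N_0=\sum_ie^{-\varepsilon(v_+-\alpha_i)}(1-e^{-\alpha_i}).$$
For large $a$ we have $v_+>1$ and $e^{-\varepsilon(v_+-1)}\le1/v_+$. Each summand is then at most $\alpha_i/v_+$:

* For $\alpha_i\le1$, use $1-e^{-\alpha_i}\le\alpha_i$.
* On $[1,v_+]$, the convex function $e^{-\varepsilon(v_+-\alpha)}$ is at most $\alpha/v_+$ at both endpoints, and hence throughout.

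Thus $N_0\le r$. Lemma 1 bounds the probability of a crossing with $V_t\in[m_-,m_+]$ by $r/\phi(u-o(1))=(1+o(1))re^{-u}$.

**Part (c).** Here $u=2ab$. Fix $\delta\in(0,1)$ and $h>0$, and set
$$M=(1-\delta)\frac ab,\qquad n=\Big\lfloor(1-\delta)(r-2)\frac{Mb}h\Big\rfloor .$$
The diagonal entries of $Y$ are independent Brownian motions $B^0,\dots,B^n$, run one at a time as follows.

1. Run $B^0$ for time $M$.
2. In trial $j=1,\dots,n$, run $B^j$ until $B^j_s-bs$ leaves $(-h,a)$. Call this duration $T_j$.
3. Start trial $j$ only if $\sum_{i<j}T_i\le(r-2)M$. Otherwise, or after trial $n$, freeze the process.

Then $Y$ is a continuous martingale, and $W=\langle Y\rangle$ is the diagonal matrix of running times. Lemma 3(c) gives (3.1).

While $B^0$ runs, $\operatorname{tr}W_t=V_t$. Afterwards, if the latest trial has run for time $s$, then
$$\operatorname{tr}W_t\le(r-1)M+s\le r\max\{M,s\}\le rV_t .$$
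So the hypotheses of the theorem hold.

Call trial $j$ a *success* if it exits at $a$ and $T_j>M$. Let $q$ be the probability of a success. Let $E_j$ be the event that trial $j$ is a success, all earlier $T_i$ are at most $M$, and their sum is at most $(r-2)M$.

The events $E_j$ are disjoint. On $E_j$, trial $j$ ends with $V_t=T_j$ and $S_t\ge a+bT_j$, which is a crossing. By independence,
$$p\ge nq\ \mathbb P\Big(\max_{i\le n}T_i\le M,\ \sum_{i\le n}T_i\le(r-2)M\Big).$$

Each $T_i$ is at most the passage time of $B_s^i-bs$ to $-h$. These passage times are i.i.d. with mean $h/b$, and their law does not depend on $a$. By the law of large numbers, their sum is at most $(r-2)M$ with probability tending to one. By integrability, their maximum is $o(n)$ in probability. So the last probability in the display tends to one.

To estimate $q$, change measure by the martingale $\exp\{2b(B^j_s-bs)\}$. This gives $q=e^{-u}\,\mathbb Q(\text{success})$, where under $\mathbb Q$ the process $B^j_s-bs$ is Brownian motion with drift $b$. That process avoids $-h$ forever with probability $1-e^{-2bh}$, and it first reaches $a$ at time $(1+o(1))a/b$. Hence
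$$q\ge\big(1-e^{-2bh}-o(1)\big)e^{-u}.$$
Since $n\sim(1-\delta)^2(r-2)u/(2bh)$,
$$\liminf_{a\to\infty}\frac p{ue^{-u}}\ge(1-\delta)^2(r-2)\,\frac{1-e^{-2bh}}{2bh}.$$
Letting $\delta$ and $h$ decrease to zero sufficiently slowly with $a$ proves the claim. ∎
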